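\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\chicr}{\chi_{\rm cr}}

\title{A short proof of the asymptotic multipartite\\ K\"uhn--Osthus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin, Mycroft and Skokan found, for each graph $H$ of chromatic number $r\ge3$, the asymptotically optimal minimum degree condition for a perfect $H$-tiling in a balanced $r$-partite graph. We give a short, self-contained proof of their theorem. Copies of $H$ are removed greedily, under the control of a smoothed minimum degree, until only a constant number of vertices remain; these are then absorbed. The proof uses no regularity lemma, blow-up lemma, linear programming duality or nibble.
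\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

An \emph{$H$-tiling} of a graph $G$ is a family of pairwise disjoint copies of $H$ in $G$, and it is \emph{perfect} if it leaves no vertex uncovered. How large must the degrees of $G$ be to force a perfect $H$-tiling? Hajnal and Szemer\'edi~\cite{HSz} answered this question for cliques. After work of Alon and Yuster~\cite{AY} and Koml\'os~\cite{K}, among others, K\"uhn and Osthus~\cite{KO} answered it for every $H$, up to an additive constant.

In the multipartite version of the question, $G$ has $\chi(H)$ vertex classes of equal size, and each vertex must have many neighbours in each class other than its own. For cliques the asymptotic threshold was found independently by Keevash and Mycroft~\cite{KM} and by Lo and Markstr\"om~\cite{LM}. Martin and Skokan~\cite{MS} showed that the threshold for $K_r$ suffices for every $r$-chromatic $H$. Martin, Mycroft and Skokan~\cite{MMS} then determined the asymptotic threshold for every $H$ with $\chi(H)\ge3$.

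The proof in~\cite{MMS} combines the Regularity Lemma, Farkas' Lemma, random slicing of regular pairs, a result of Mycroft~\cite{M} on tiling complete multipartite graphs, and the Blow-up Lemma. One of its two cases is quoted from~\cite{MS}. Ways of avoiding regularity in such problems are known. For cliques, Lo and Markstr\"om~\cite{LM} use absorption, together with Farkas' Lemma, two rounds of random sampling and the Frankl--R\"odl nibble theorem. Lang~\cite{L} has a general regularity-free framework, which recovers the asymptotic K\"uhn--Osthus theorem and extends to partite settings. It takes fractional tilings of typical small induced subgraphs as part of its input, and passes through almost-perfect tilings by blow-ups.

Each of these three approaches first finds fractional tilings and then needs further machinery to turn them into actual tilings. In this paper we prove the theorem of~\cite{MMS} by building the tiling directly. Our only tools are Jensen's inequality and the union bound.

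\subsection{Main results}

Let $H$ be a graph with $h$ vertices and chromatic number $r$. By a \emph{colouring} of $H$ we always mean a proper colouring with colours $1,\dots,r$. Let $\sigma(H)h$ be the least size of a colour class in any colouring. Let $\gcd(H)$ be the greatest common divisor of all differences between the sizes of two classes of the same colouring, with $\gcd(H)=\infty$ if all these differences vanish. Put
\[
\chicr(H):=\frac{r-1}{1-\sigma(H)},\qquad
\chi^*(H):=\begin{cases}\chicr(H)&\text{if }\gcd(H)=1,\\ r&\text{otherwise,}\end{cases}
\]
so that $r-1<\chicr(H)\le\chi^*(H)\le r$.

An \emph{$(r,n)$-graph} is an $r$-partite graph $G$ with specified vertex classes $V_1,\dots,V_r$, each of size $n$. We write $\delta^*(G)$ for the minimum of $|N(v)\cap V_j|$ over all $j$ and all $v\notin V_j$. Here is the main theorem of~\cite{MMS}. Constructions in that paper show that the constant $1-1/\chi^*(H)$ cannot be lowered.

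\begin{theo}[\cite{MMS}]\label{theo:main}
Let $H$ have $h$ vertices and chromatic number $r\ge3$, and let $\alpha>0$. If $n$ is a sufficiently large multiple of $h$, then every $(r,n)$-graph $G$ with $\delta^*(G)\ge(1-1/\chi^*(H)+\alpha)n$ has a perfect $H$-tiling.
\end{theo}

We also recover its companion for almost-perfect tilings.

\begin{theo}[\cite{MMS}]\label{theo:almost}
Let $H$ have chromatic number $r\ge3$, and let $\psi>0$. If $n$ is sufficiently large, then every $(r,n)$-graph $G$ with $\delta^*(G)\ge(1-1/\chicr(H))n$ has an $H$-tiling which misses at most $\psi n$ vertices.
\end{theo}

Both follow from the next statement. It includes the two refinements proved in~\cite{MMS}: a leftover of constant size, and a weaker divisibility assumption when $\gcd(H)=1$.

\begin{theo}\label{theo:combined}
Let $H$ have $h$ vertices and chromatic number $r\ge3$, and let $\alpha>0$. There are $C$ and $n_0$ such that the following hold for every $(r,n)$-graph $G$ with $n\ge n_0$.
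\begin{enumerate}[(i)]
\item If $\delta^*(G)\ge(1-1/\chicr(H)+\alpha)n$, then some $H$-tiling of $G$ misses at most $C$ vertices.
\item Suppose that $h\mid n$, or that $\gcd(H)=1$ and $h\mid rn$. If $\delta^*(G)\ge(1-1/\chi^*(H)+\alpha)n$, then $G$ has a perfect $H$-tiling.
\end{enumerate}
\end{theo}

The idea is as follows. For any weighting of the vertices, we can greedily find $r$ disjoint copies of $H$ whose total weight is at most slightly above average (Lemma~\ref{lem:light}). We give large weight to the neighbours of vertices of low degree, and delete the resulting copies. This lowers a smoothed version of $\delta^*(G)/n$ by only $O(n^{-1-c})$, where $c>0$ (Lemma~\ref{lem:step}). These losses are summable, so we can continue until the graph has constant size. That proves (i). For (ii) we set aside a few random sets in advance, one of which absorbs the whole leftover.

The new ingredient is Lemma~\ref{lem:step}, which replaces the rounding of fractional tilings. Its exponential potential is of the kind used by Spencer~\cite{S} and Raghavan~\cite{R}. The strategy of repeatedly removing a small piece while almost preserving a degree condition was used, with random paths as the pieces, by Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}. The other ingredients are adaptations of known arguments, and we give their sources as they appear.

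Section~\ref{sec:prelim} contains the lemmas, all with proofs. In Section~\ref{sec:proof} we prove Theorem~\ref{theo:combined}, whose part (ii) contains Theorem~\ref{theo:main}. Theorem~\ref{theo:almost} is deduced in Section~\ref{sec:deduce}.

\subsection{Notation}

From now on $H$, $h$ and $r\ge3$ are fixed, and
\[
\sigma:=\sigma(H),\qquad \beta:=\frac1{\chicr(H)}=\frac{1-\sigma}{r-1},\qquad c:=\frac1{2rh^r}.
\]
A set $S$ of vertices of an $(r,n)$-graph $G$ is \emph{balanced} if it has equally many vertices in each class. It is \emph{good} if it is balanced and $G[S]$ has a perfect $H$-tiling. A disjoint union of good sets is good. A \emph{block} is a good set with $h$ vertices in each class. We write $K(\zb)$ for the complete $r$-partite graph whose class sizes are the coordinates of $\zb$, and $\1$ for $(1,\dots,1)$. Also $[r]:=\{1,\dots,r\}$ and $w(S):=\sum_{x\in S}w(x)$. Logarithms are natural.

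In Lemmas~\ref{lem:light} and~\ref{lem:step}, implicit constants and the meaning of `large' depend only on $H$. From Section~\ref{sec:links} onwards they may also depend on $\alpha$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finding complete multipartite subgraphs}

We find all our copies of $H$ using the standard counting form of a theorem of Erd\H{o}s~\cite{E}.

\begin{lem}\label{lem:box}
Let $V$ be a finite set, let $F\subseteq V^k$ have size at least $p|V|^k$, and let $t_1,\dots,t_k$ be positive integers with sum $t$. For each $i\in[k]$ form $S_i$ by sampling $t_i$ elements of $V$, all $t$ samples being uniform and independent. With probability at least $p^{t_1\cdots t_k}-t^2/|V|$, the samples are distinct and $S_1\times\dots\times S_k\subseteq F$.
\end{lem}

\begin{proof}
Let $P(t_1,\dots,t_k)$ be the probability that $S_1\times\dots\times S_k\subseteq F$. Given $S_2,\dots,S_k$, let $Q$ be the proportion of $x\in V$ with $\{x\}\times S_2\times\dots\times S_k\subseteq F$. By Jensen's inequality,
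\[
P(t_1,t_2,\dots,t_k)=\E\, Q^{t_1}\ge(\E\, Q)^{t_1}=P(1,t_2,\dots,t_k)^{t_1}.
\]
Treating the other coordinates in the same way gives $P(t_1,\dots,t_k)\ge p^{t_1\cdots t_k}$. The probability that some two samples coincide is at most $t^2/|V|$.
\end{proof}

When the event in the lemma holds, we call the $t$-set $S_1\cup\dots\cup S_k$ a \emph{box} of $F$ with \emph{sides} $S_1,\dots,S_k$. For fixed $p>0$ and $t_1,\dots,t_k$, and large $|V|$, there are thus $\Omega(|V|^t)$ boxes. This remains true if the boxes must avoid a given set of bounded size.

\subsection{Finding a light block}\label{sec:light}

The next proof sorts each class by weight, builds cliques greedily and rotates the roles of the classes. Arguments of this kind are used with Farkas' Lemma in~\cite{KM,LM,MMS} to obtain fractional tilings. We leave a little room at each greedy choice, and so obtain actual copies of~$H$.

\begin{lem}\label{lem:light}
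Let $n$ be large and let $G$ be an $(r,n)$-graph with $\delta^*(G)\ge(1-\beta)n$. For every $w\colon V(G)\to[0,1]$ there is a block $T$ with
\[
w(T)\le\frac hn\,w(V(G))+rhn^{-c}.
\]
\end{lem}

\begin{proof}
Take a colouring of $H$ with class sizes $h_1\ge\dots\ge h_r=\sigma h$, and set $a_j:=(h_1+\dots+h_{j-1})/h$ for $j\in[r+1]$. The non-increasing sequence $h_1,\dots,h_{r-1}$ has mean $\beta h$, so
\begin{equation}\label{eq:aj}
(j-1)\beta\le a_j\le1-\sigma\qquad\text{for }j\in[r].
\end{equation}
Put $\eta:=n^{-c}$, which is at most $\sigma$ as $n$ is large. List each class $V_i$ in order of non-decreasing weight, and for $j\in[r]$ let $U_{i,j}$ consist of its first $\lceil(a_j+\eta)n\rceil$ vertices. We read class indices modulo $r$.

For $\ell=1,\dots,r$ in turn, we find a copy of $H$ which avoids the earlier copies and has $h_j$ vertices in $U_{\ell+j,j}$ for each $j$. To do so, consider the cliques $(x_1,\dots,x_r)$ of unused vertices with $x_j\in U_{\ell+j,j}$. At most $h$ vertices of each class have been used, and each of $x_1,\dots,x_{j-1}$ has at most $\beta n$ non-neighbours in $V_{\ell+j}$. So by~\eqref{eq:aj} there are at least $\eta n-h\ge\eta n/2$ choices for $x_j$. Apply Lemma~\ref{lem:box} to these cliques, with $V=V(G)$, $t_j=h_j$ and $p=(\eta/(2r))^r$. Since
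\[
p^{h_1\cdots h_r}\ge p^{h^r}=(2r)^{-rh^r}n^{-1/2}>\frac{h^2}{rn},
\]
there is a box. Its sides are completely joined to one another, so it spans the required copy of~$H$.

Let $T$ be the vertex set of these $r$ copies. Then $T\cap V_i$ is made up of $h_j$ vertices from $U_{i,j}$ for each $j\in[r]$, so $T$ is a block. Let $f_i(x)$ be the weight of the $\lceil xn\rceil$th vertex of $V_i$ for $0<x\le1$, and let $f_i(x):=1$ for $x>1$. As $f_i$ is non-negative and non-decreasing, and $h_j=h(a_{j+1}-a_j)$, we have
\[
w(T\cap V_i)\le\sum_{j=1}^rh_jf_i(a_j+\eta)\le h\int_\eta^{1+\eta}f_i(x)\,dx\le h\Big(\frac{w(V_i)}n+\eta\Big).
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{Preserving the minimum degree}\label{sec:soft}

Let $G$ be an $(r,n)$-graph. For each of the $r(r-1)n$ pairs $(v,j)$ with $v\in V(G)\sm V_j$, put $\rho(v,j):=|N(v)\cap V_j|/n$. Writing $\E$ for the average over these pairs, define the \emph{soft minimum degree} of $G$ by
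\[
\mu(G):=-\frac1{\sqrt n}\log\E\, e^{-\sqrt n\,\rho}.
\]
The average is at most its largest term, and at least that term divided by $r^2n$. Hence
\begin{equation}\label{eq:soft}
\frac{\delta^*(G)}n\le\mu(G)\le\frac{\delta^*(G)}n+\frac{\log(r^2n)}{\sqrt n}.
\end{equation}
If $T$ is a block then $G-T$ is an $(r,n-h)$-graph, so $\mu(G-T)$ is defined with $n-h$ in place of~$n$.

\begin{lem}\label{lem:step}
There is a constant $B=B(H)$ such that, for large $n$, every $(r,n)$-graph $G$ with $\delta^*(G)\ge(1-\beta)n$ contains a block $T$ with $\mu(G-T)\ge\mu(G)-Bn^{-1-c}$.
\end{lem}

\begin{proof}
Put $L:=\sqrt n$ and $m:=n-h$. Pick a random pair $(v,j)$ with probability proportional to $e^{-L\rho(v,j)}$, and write $\E^*$ for the corresponding expectation. Let $w(x)$ be the probability that $x\in N(v)\cap V_j$, and let $T$ be the block which Lemma~\ref{lem:light} gives for this $w$. Then the quantity
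\[
D(v,j):=|N(v)\cap V_j\cap T|-h\rho(v,j)
\]
satisfies $|D|\le h$ and $\E^*D=w(T)-\frac hnw(V(G))\le rhn^{-c}$. After $T$ is deleted, the relative degrees are
\[
\rho'(v,j):=\frac{|(N(v)\cap V_j)\sm T|}{m}=\rho(v,j)-\frac{D(v,j)}m .
\]
Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
\begin{equation}\label{eq:ratio}
\frac{\E\, e^{-L\rho'}}{\E\, e^{-L\rho}}=\E^*e^{LD/m}\le1+\frac{Lrhn^{-c}}m+\frac{L^2h^2}{m^2}=1+O(n^{-1/2-c}).
\end{equation}
Let $\E'$ denote the average over the pairs with $v\notin T$, which form a proportion $m/n$ of all pairs. Since $L/\sqrt m\ge1$, Jensen's inequality and~\eqref{eq:ratio} give
\[
e^{-L\mu(G-T)}=\big(\E' e^{-\sqrt m\,\rho'}\big)^{L/\sqrt m}\le\E' e^{-L\rho'}\le\frac nm\,\E\, e^{-L\rho'}\le\big(1+O(n^{-1/2-c})\big)e^{-L\mu(G)}.
\]
Now take logarithms and divide by $-L$.
\end{proof}

Iterating this lemma tiles all but a constant number of vertices.

\begin{lem}\label{lem:greedy}
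For every $\alpha>0$ there is $q_0=q_0(\alpha,H)$ with the following property. If $n\ge q\ge q_0$ and $n\equiv q\pmod h$, then every $(r,n)$-graph $G$ with $\delta^*(G)\ge(1-\beta+\alpha)n$ has an $H$-tiling which misses exactly $q$ vertices of each class.
\end{lem}

\begin{proof}
Choose $q_0$ so that, for all $m\ge q_0$, Lemma~\ref{lem:step} applies to $(r,m)$-graphs and
\begin{equation}\label{eq:q0}
B\sum_{i>m}i^{-1-c}+\frac{\log(r^2m)}{\sqrt m}\le\alpha.
\end{equation}
Delete blocks one at a time using Lemma~\ref{lem:step}. Suppose that we have reached an $(r,m)$-graph $G'$ with $m>q$. Then $\mu(G')\ge\mu(G)-B\sum_{i>m}i^{-1-c}$, and $\mu(G)\ge1-\beta+\alpha$ by~\eqref{eq:soft}. Applying~\eqref{eq:soft} to $G'$ and using~\eqref{eq:q0}, we get $\delta^*(G')\ge(1-\beta)m$. So we can delete another block, and the process continues until $m=q$.
\end{proof}

\subsection{Exchanging vertices}\label{sec:links}

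The role of $\gcd(H)$ is contained in the following familiar observation (compare~\cite{KO,M}).

\begin{prop}\label{prop:gcd}
If $s$ is a positive multiple of $h$, then $K(s\1)$ has a perfect $H$-tiling. If $\gcd(H)=1$ and the coordinate sum of $\zb\in\Z^r$ is divisible by $h$, then $K(\zb+s\1)$ has a perfect $H$-tiling for all sufficiently large multiples $s$ of $h$.
\end{prop}

\begin{proof}
Call the vector of class sizes of a colouring of $H$ a \emph{profile}. If $\mathbf y$ is a sum of profiles, then $K(\mathbf y)$ has a perfect $H$-tiling. The $r$ cyclic shifts of any profile $\pb$ sum to $h\1$. This proves the first claim, and shows that $-\pb+h\1$ is a sum of profiles. For the second claim it therefore suffices to show that $\zb$ is an integer combination of profiles.

Let $\eb_1,\dots,\eb_r$ be the unit vectors, and let $i\ne j$. If two classes of a colouring differ in size by $d$, then giving them the colours $i$ and $j$ in the two possible ways yields profiles which differ by $d(\eb_i-\eb_j)$. As $\gcd(H)=1$, each $\eb_i-\eb_j$ is thus an integer combination of profiles. These vectors and any one profile generate all integer vectors with coordinate sum divisible by $h$.
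\end{proof}

Fix a positive multiple $s=s(H)$ of $h$. If $\gcd(H)=1$, use Proposition~\ref{prop:gcd} to choose it so that $K(s+1,s,\dots,s,s-1)$ has a perfect $H$-tiling. A \emph{link} for two vertices $u,v$ of the same class is a set $S\subseteq V(G)\sm\{u,v\}$ of size $2rs-1$ such that $S\cup\{u\}$ and $S\cup\{v\}$ are both good. This is the notion of reachability used by Lo and Markstr\"om~\cite{LM,LM2}. The use of two cliques with a common vertex in the next proof comes from~\cite[Section~2.2]{MMS}.

\begin{lem}\label{lem:link}
Let $\alpha>0$, let $n$ be large, and let $G$ be an $(r,n)$-graph with $\delta^*(G)\ge(1-1/\chi^*(H)+\alpha)n$. Then $G$ contains at least $(\alpha n)^r$ copies of $K_r$, and any two vertices $u,v$ of the same class have $\Omega(n^{2rs-1})$ links.
\end{lem}

\begin{proof}
Each vertex outside $V_j$ has at most $(1/\chi^*(H)-\alpha)n$ non-neighbours in $V_j$. So
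\begin{equation}\label{eq:common}
\text{any $\chi^*(H)$ or fewer vertices outside $V_j$ have at least $\alpha n$ common neighbours in $V_j$.}
\end{equation}
Since $\chi^*(H)>r-1$, the first claim follows by choosing one vertex at a time. For the second we may assume that $u,v\in V_1$.

Suppose first that $\gcd(H)\ne1$, so that $\chi^*(H)=r$. Consider the cliques $(x_1,\dots,x_r)$ with $x_j\in V_j$ in which $x_2,\dots,x_r$ are adjacent to both $u$ and $v$. If we choose the vertices in the order $x_2,\dots,x_r,x_1$, then each must be adjacent to at most $r$ given vertices. So by~\eqref{eq:common} there are at least $(\alpha n)^r$ such cliques. Lemma~\ref{lem:box} gives $\Omega(n^{2rs-1})$ boxes $S$ which avoid $u,v$ and have sides of sizes $2s-1,2s,\dots,2s$. Both $S\cup\{u\}$ and $S\cup\{v\}$ are balanced and span $K(2s\1)$, so $S$ is a link.

Now suppose that $\gcd(H)=1$. Consider the tuples $(x_1,\dots,x_{r-1},y_1,\dots,y_{r-1},z)$ with $x_j,y_j\in V_j$ and $z\in V_r$ such that
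\begin{itemize}
\item $\{x_2,\dots,x_{r-1},z\}$ is a clique in $N(u)\cap N(x_1)$, and
\item $\{y_2,\dots,y_{r-1},z\}$ is a clique in $N(v)\cap N(y_1)$.
\end{itemize}
Choose $z\in N(u)\cap N(v)$ first, then $x_2,\dots,x_{r-1},x_1$, and then $y_2,\dots,y_{r-1},y_1$. As $r\ge3$, each of these must be adjacent to at most $r-1$ given vertices. So by~\eqref{eq:common} there are at least $(\alpha n)^{2r-1}$ such tuples. Lemma~\ref{lem:box} gives $\Omega(n^{2rs-1})$ boxes $S$ which avoid $u,v$ and have sides $X_1,\dots,X_{r-1},Y_1,\dots,Y_{r-1},Z$, where $|X_1|=s-1$, $|Z|=2s$ and all other sides have size $s$. Both $S\cup\{u\}$ and $S\cup\{v\}$ are balanced.

To tile $S\cup\{u\}$, add $u$ to $X_1$, and put $s$ vertices of $Z$ with the sets $X_j$ and the other $s$ with the sets $Y_j$. This gives two copies of $K(s\1)$. To tile $S\cup\{v\}$, add $v$ to $Y_1$, and put $s+1$ vertices of $Z$ with the sets $X_j$ and the other $s-1$ with the sets $Y_j$. This gives copies of $K(s-1,s,\dots,s,s+1)$ and $K(s+1,s,\dots,s,s-1)$. All four graphs have perfect $H$-tilings, so $S$ is a link.
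\end{proof}

\section{Proof of Theorem~\ref{theo:combined}}\label{sec:proof}

For (i), apply Lemma~\ref{lem:greedy} with the integer $q\equiv n\pmod h$ which satisfies $q_0\le q<q_0+h$, and take $C:=r(q_0+h)$.

For (ii) we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, with absorbers built from links as in~\cite{LM,LM2}. Since the leftover has constant size, we only need one absorber for each possible leftover. Let $G$ be as in (ii), with $n$ large.

\medskip\noindent\emph{Step 1: Fix the size of the leftover.}
Let $q\ge q_0(\alpha/2,H)$ be the least integer such that $q\equiv n\pmod h$ and $K(q\1)$ has a perfect $H$-tiling. If $h\mid n$, then $q$ exists by the first part of Proposition~\ref{prop:gcd}. Otherwise $\gcd(H)=1$ and $h\mid rn$, and we apply the second part to $\zb=b\1$, where $b$ is the remainder of $n$ modulo $h$. As $q$ depends on $n$ only through this remainder, it is bounded in terms of $\alpha$ and $H$.

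Put $k:=2r^2sq$, and let $\mathcal X$ be the family of balanced sets with $q$ vertices in each class. An \emph{absorber} for $X\in\mathcal X$ is a good $k$-set $A\subseteq V(G)\sm X$ such that $A\cup X$ is also good.

\medskip\noindent\emph{Step 2: Show that each $X\in\mathcal X$ has $\Omega(n^k)$ absorbers.}
Write $X=\{x_1,\dots,x_{rq}\}$. By Lemma~\ref{lem:box}, applied to the copies of $K_r$ given by Lemma~\ref{lem:link}, there are $\Omega(n^{rq})$ sets $Y\in\mathcal X$ which avoid $X$ and span $K(q\1)$. Each of them is good. Choose one, and list it as $y_1,\dots,y_{rq}$ with $y_i$ in the same class as $x_i$. Then choose a link $S_i$ for each pair $x_i,y_i$.

Altogether we have chosen $rq+rq(2rs-1)=k$ vertices, and by Lemma~\ref{lem:link} we can do so in $\Omega(n^k)$ ways. Only $O(n^{k-1})$ of these choices repeat a vertex or use a vertex of $X$. For any other choice, put $A:=Y\cup\bigcup_iS_i$. Then
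\[
A=\bigcup_{i=1}^{rq}\big(S_i\cup\{y_i\}\big)\qquad\text{and}\qquad A\cup X=Y\cup\bigcup_{i=1}^{rq}\big(S_i\cup\{x_i\}\big)
\]
are partitions into good sets, so $A$ is an absorber for $X$. Each $k$-set arises from $O(1)$ choices, which gives the claim.

\medskip\noindent\emph{Step 3: Set aside an absorber for every $X\in\mathcal X$.}
Sample $t:=\lfloor n^{1/3}\rfloor$ subsets of $V(G)$ of size $k$, uniformly and independently. The probability that some two of them intersect is $O(t^2/n)=o(1)$. By Step~2, the probability that some $X\in\mathcal X$ has no absorber among them is at most $n^{rq}e^{-\Omega(t)}=o(1)$. Fix an outcome in which neither event occurs, and discard the sampled sets which are not good. This leaves a family $\mathcal A$ of at most $t$ disjoint good $k$-sets which contains an absorber for every $X\in\mathcal X$.

\medskip\noindent\emph{Step 4: Tile the rest of $G$ and absorb the leftover.}
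Delete all members of $\mathcal A$ from $G$. Each has $2rsq$ vertices in each class, and $h\mid s$. So we are left with an $(r,n')$-graph $G'$, where $n'=n-O(n^{1/3})$ and $n'\equiv q\pmod h$. Since $\chi^*(H)\ge\chicr(H)$, we have
\[
\delta^*(G')\ge(1-\beta+\alpha)n-kt\ge(1-\beta+\alpha/2)n'.
\]
By Lemma~\ref{lem:greedy}, $G'$ has an $H$-tiling whose uncovered vertices form a set $X\in\mathcal X$. Let $A\in\mathcal A$ be an absorber for $X$. Adding perfect $H$-tilings of $A\cup X$ and of the other members of $\mathcal A$, we obtain a perfect $H$-tiling of $G$. \qed

\section{Proof of Theorem~\ref{theo:almost}}\label{sec:deduce}

We pad the graph, as in~\cite{MMS}. Assume that $\psi\le1$, and put $\gamma:=\psi/(2rh)$ and $m:=\lceil\gamma n\rceil\le n$. Add $m$ new vertices to each class of $G$, joining each of them to all vertices, old and new, in the other classes. The resulting $(r,n+m)$-graph $G'$ satisfies
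\[
\delta^*(G')\ge(1-\beta)n+m=(1-\beta)(n+m)+\beta m\ge(1-\beta+\beta\gamma/2)(n+m).
\]
Take the tiling given by Theorem~\ref{theo:combined}(i) with $\alpha=\beta\gamma/2$, and discard the copies of $H$ which use a new vertex. There are at most $rm$ of these, so for large $n$ at most $C+rmh\le\psi n$ vertices of $G$ are uncovered. \qed

\section{Concluding remarks}

\noindent{\bf The size of the leftover:} Lemma~\ref{lem:step} does not involve $\alpha$, and the left-hand side of~\eqref{eq:q0} is $O(m^{-c})$. So for $\alpha\le1$ we may take $C=O(\alpha^{-1/c})$ in Theorem~\ref{theo:combined}(i), with an implicit constant depending only on $H$. Thus $C$ is polynomial in $1/\alpha$, whereas the constant in~\cite{MMS} depends on the number of clusters supplied by the Regularity Lemma.

\medskip\noindent{\bf Comparison to earlier multipartite results:} Since $\chi^*(H)\le r$, Theorem~\ref{theo:main} contains the asymptotic multipartite Hajnal--Szemer\'edi theorem~\cite{KM,LM} for $r\ge3$, and its extension to all $r$-chromatic graphs~\cite{MS}. Neither was used above, so we have reproved both. For these two results one can omit the second half of Proposition~\ref{prop:gcd} and the second case of Lemma~\ref{lem:link}, because the first case works for every $H$ when $\delta^*(G)\ge(1-1/r+\alpha)n$.

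\end{document}
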